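\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\ell k\,}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{I^{\natural}}
\newcommand{\IC}{IC^{\natural}}
\newcommand{\kn}{k^{\natural}}
\newcommand{\SN}{S^{\natural}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

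\title{Link homology and four-fold branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chain complex of the reduced singular instanton homology of a knot has a special generator, whose grading was shown by Poudel and Saveliev to be the knot signature mod 4. We give a short proof of their theorem. The holonomy group of this generator is the Klein four-group, and the regular representation of that group is the sum of the trivial and the adjoint ones. As a result, the index that defines the grading can be read off from the Euler characteristic and the signature of a four-fold branched cover. That cover is a double branched cover associated with the connected sum of the knot with itself.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the absolute $\Z/4$ grading on the singular instanton homology $\I(k)$ of a knot $k \subset S^3$, introduced by Kronheimer and Mrowka \cite{KM}. The generators of the underlying chain complex $\IC(k)$ come from flat singular connections on the link $\kn = k\cup \ell$, where $\ell$ is a small meridian of $k$. One of them, the special generator $\alpha$, is present for every knot, because it comes from the abelian traceless representation of the knot group. The following result was conjectured by Hedden, Herald and Kirk \cite{HHK} and proved by Poudel and Saveliev \cite{PS}.

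\begin{theorem1}
Let $k$ be a knot in $S^3$. Then the special generator $\alpha \in \IC(k)$ lies in degree $\sign k$ mod $4$.
\end{theorem1}

The grading of $\alpha$ is defined through the index of an ASD operator $\D_A$ on a cobordism from the Hopf link to $\kn$, and the connection $A$ may be taken to be flat. Poudel and Saveliev lift $A$ to the double branched cover, where it still has non-trivial holonomy. They decompose that cover into pieces, compute its cohomology with trivial and with twisted coefficients by a series of Mayer--Vietoris arguments, and then determine the action of the covering involution on the cohomology and on the coefficients.

We use the same flat connection but a different cover, and these calculations disappear. The proof consists of two observations.

\medskip\noindent (1)\;
The holonomy group of $A$ is $G = \Z/2\oplus\Z/2$, and $\R[G] = \R\oplus\so(3)$ as representations of $G$. Hence $\D_A$ is a direct summand of the \emph{untwisted} ASD operator on the $G$--cover $X$ of the cobordism. The other summand has no $L^2$ kernel or cokernel, so $\ind \D_A = -(\chi(X) + \sigma(X))/2$.

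\medskip\noindent (2)\;
The double cover of $S^3$ branched along $\ell$ is again $S^3$, and $k$ lifts to $k\,\#\,k$. Hence $X$ is the double branched cover of a cobordism from the unknot to $k\,\#\,k$, and $\sigma(X) = 2\sign k$.

\medskip
Besides the definitions in \cite{KM} and standard elliptic theory, we rely on two classical results: the description of $L^2$ harmonic forms by Atiyah, Patodi and Singer \cite{APS}, and the four-dimensional interpretation of the knot signature by Viro \cite{V} and Kauffman--Taylor \cite{KT}. Both are stated where they are used. No result of \cite{PS} is assumed.

Several of the ideas have precedents. The choice of a flat connection on a cobordism made from a Seifert surface, and the final appeal to the signature of a branched cover, are taken from \cite{PS}. Passing to a finite cover that trivializes a flat connection is a device of Ruberman and Saveliev \cite{RS}. Scaduto and Stoffregen \cite[Lemma 4]{SS} applied it to Klein four-group connections on $3$-manifolds in order to construct perturbations, and their proof contains the splitting in (1) for the first cohomology of an unbranched cover. The signature of the lift of a knot to a cover branched along an unknot is the subject of a theorem of Murasugi, see Gordon--Litherland \cite{GL}; we need only the elementary case (2). Index formulas for reducible singular connections, in which the circle $\ell$ is absent, can be found in Imori \cite{Im} and Daemi--Scaduto \cite[Proposition 3.19]{DS}.

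The note is organized as follows. Section \ref{S:link} recalls the definitions of $\alpha$ and of its grading. Section \ref{S:cover} constructs the flat connection and identifies the cover $X$. The index is computed, and the theorem proved, in Section \ref{S:special}.

\section{Link homology}\label{S:link}
This section fixes notation and recalls what we need from \cite[Sections 2--4]{KM}. We view $SU(2)$ as the group of unit quaternions and $\so(3)$ as the span of $\qi$, $\qj$, $\qk$.

\subsection{The special generator}\label{S:gen}
Orient the knot $k$ and choose a small ball $B \subset S^3$ which meets it in a diameter $a$. Let $\ell$ be a round circle in the interior of $B$ going once around $a$, and let $\omega$ be a radial arc from $a$ to $\ell$. The homology $\I(k)$ is the Morse homology of the Chern--Simons functional on $SO(3)$ connections which have holonomy of order two around $\kn = k\cup\ell$ and whose class $w_2$ is dual to $\omega$, modulo determinant-one gauge transformations. The critical points are the conjugacy classes of homomorphisms
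\[
\pi_1 (S^3 - (\kn\cup\omega)) \longrightarrow SU(2)
\]
which are traceless on the meridians of $\kn$ and equal to $-1$ on the meridian of $\omega$.

The group $\pi_1 (B - (a\cup\ell\cup\omega))$ is freely generated by a meridian $m \subset \p B$ of $a$ and a meridian $n$ of $\ell$, and their commutator is a meridian of $\omega$. The special generator $\alpha$ is given by
\begin{equation}\label{E:alpha}
m \mapsto \qi,\quad n \mapsto \qj \quad\text{inside $B$},\qquad\quad g \mapsto \qi^{\,\lk(g,k)}\quad\text{outside $B$}.
\end{equation}
The two rules agree on the annulus $\p B - a$, so they define a homomorphism by van Kampen's theorem. Multiplying $\alpha$ by a character with values in $\{\pm 1\}$ changes the signs of $\qi$ and $\qj$ in \eqref{E:alpha}, and any such change can be undone by a conjugation. Thus $\alpha$ is the only critical point with $SO(3)$ holonomy $\Ad\alpha$. We will see in Lemma \ref{L:nondeg} that it is non-degenerate. It therefore survives small perturbations of the functional, and its grading is unaffected by them.

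\subsection{Floer gradings}\label{S:gr}
Let $u$ be an unknot with $u\cap B = a$, and let $\alpha_u$ be its special generator. Put $W = [0,1]\times S^3$, and let $S \subset W$ be a cobordism from $u$ to $k$ which meets $[0,1]\times B$ in $[0,1]\times a$. Write
\[
T = [0,1]\times \ell \quad\text{and}\quad \SN = S\cup T.
\]
We regard $W$ as an orbifold with cone angle $\pi$ along $\SN$. It carries an orbifold $SO(3)$ bundle $P$, with isotropy of order two along $\SN$, whose class $w_2$ on $W - \SN$ is dual to the strip $[0,1]\times\omega$.\footnote{Since $H^2(W;\Z/2) = 0$, this condition determines $P$ up to the addition of instantons and monopoles, which changes indices by multiples of four; see \cite[Sections 2.3 and 2.5]{KM}. The way in which $P$ is identified with the given bundles on $\p W$ does not matter either, because $\alpha_u$ and $\alpha$ are determined by their $SO(3)$ holonomies.} Attach product ends to $W$, and let $A$ be a connection in $P$ which equals $\alpha_u$ and $\alpha$ on the two ends. The ASD operator
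\[
\D_A = -d_A^*\oplus d_A^+:\; \Omega^1 (W,\ad P) \longrightarrow (\Omega^0\oplus\Omega^2_+)(W,\ad P)
\]
is completed in the orbifold Sobolev norms $L^2_1$ and $L^2$. The absolute grading of \cite[Proposition 4.4]{KM} assigns to $\alpha$ the degree
\[
-\ind\D_A - \frac 3 2\,(\chi(W) + \sigma(W)) - \chi(S) \pmod 4,
\]
which is independent of the choices of $S$ and $A$. This is also the definition used in \cite[Section 5]{PS}. Since $\chi(W) = \sigma(W) = 0$, it reads
\begin{equation}\label{E:gr}
\gr(\alpha) = -\ind\D_A - \chi(S) \pmod 4.
\end{equation}

\section{The four-fold branched cover}\label{S:cover}
In this section we choose $S$ and $A$, and describe the cover on which $A$ becomes trivial.

\subsection{Constructing the cobordism}
Present a Seifert surface of $k$ as a disk with bands, all of them disjoint from $B$, and let $u$ be the boundary of the disk. Attaching the bands one at a time traces out a connected oriented cobordism $S$ from $u$ to $k$, which is a product over $B$. Its Euler characteristic is even, being minus twice its genus.

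Since $H_1(W) = H_2(W) = 0$, the group $H_1 (W - S)$ is infinite cyclic and generated by the meridian. Loops in $W - S$ thus have linking numbers with $S$, and the recipe \eqref{E:alpha} makes sense on $W$. Over $[0,1]\times B$ we send $m$ to $\qi$ and $n$ to $\qj$, and over the rest of $W$ we send $g$ to $\qi^{\,\lk(g,S)}$. The result is a homomorphism
\[
\rho: \pi_1 \big(W - (\SN\cup ([0,1]\times\omega))\big) \longrightarrow SU(2)
\]
which restricts to $\alpha_u$ and $\alpha$ on the boundary and equals $-1$ on the meridian of the strip $[0,1]\times\omega$. Its adjoint therefore descends to a surjection
\[
\Ad\rho: \pi_1 (W - \SN) \longrightarrow G = \{\,1,\,\Ad\qi,\,\Ad\qj,\,\Ad\qk\,\} \subset SO(3)
\]
whose class $w_2$ is dual to the strip. It sends the meridians of $S$ to $\Ad\qi$ and those of $T$ to $\Ad\qj$. From now on, $A$ is the flat connection in $P$ with this holonomy.

\subsection{Identifying the cover}
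Let $X \to W$ be the regular branched cover with group $G$ defined by $\Ad\rho$. The surfaces $S$ and $T$ are disjoint and their meridians map to elements of order two. Hence $X$ is a smooth connected oriented manifold, and $W = X/G$ as an orbifold.

We will use the following theorem of Viro \cite{V} and Kauffman--Taylor \cite{KT}: \emph{if a connected oriented surface is smoothly and properly embedded in $D^4$ and its boundary is a knot, then the double cover of $D^4$ branched along the surface has the same signature as the knot.}

\begin{prop}\label{P:cover}
The boundary of $X$ consists of two rational homology spheres, and
\[
\chi(X) = -2\,\chi(S),\qquad \sigma(X) = 2\sign k.
\]
\end{prop}

\begin{proof}
We factor the cover through $X/H$, where $H = \{1,\Ad\qi\}$. In $G/H$ the meridians of $S$ become trivial and those of $T$ do not, so $X/H$ is the double cover of $W$ branched along $T = [0,1]\times\ell$ alone. The circle $\ell$ is unknotted. Therefore $X/H = [0,1]\times S^3$, and the covering map is $1\times p$, where $p: S^3 \to S^3$ is the double cover branched along $\ell$. In turn, $X$ is the double cover of $X/H$ branched along the preimage $\tilde S$ of $S$. As an unbranched double cover of $S$, the surface $\tilde S$ is oriented and has $\chi(\tilde S) = 2\chi(S)$.

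We claim that $\tilde S$ is a cobordism from an unknot to $k\,\#\,k$. Identify the Hopf link $\ell\cup u$ with $\{z = 0\}\cup\{w = 0\}$ in $S^3 \subset \C^2$. The map $p$ doubles the argument of $z$, so $p^{-1}(u) = \{w = 0\}$ is an unknot. The knot $k$ is obtained from $u$ by tying a copy of $k$ in the ball complementary to $B$. That ball misses $\ell$, so it lifts to two disjoint copies of itself, with the same orientation. Thus $p^{-1}(k)$ is obtained from the unknot $p^{-1}(u)$ by tying two copies of $k$, which proves the claim. Note that $\tilde S$ is connected, because each of its components covers $S$ and hence contains $p^{-1}(u)$.

The two components of $\p X$ are now double branched covers of knots, so they are rational homology spheres. The Euler characteristic is
\[
\chi(X) = 2\,\chi([0,1]\times S^3) - \chi(\tilde S) = -2\,\chi(S).
\]
Finally, cap off the unknotted end of $\tilde S$ with the standard pair $(D^4,D^2)$. This adds a $4$-ball to $X$, which does not change its signature, and the theorem quoted above gives $\sigma(X) = \sign (k\,\#\,k) = 2\sign k$.
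\end{proof}

\section{Grading of the special generator}\label{S:special}
We attach product ends to $W$ and $X$ without changing the notation. Topological invariants will still refer to the compact manifolds. The orbifold metric on $W$ lifts to a smooth complete metric on $X$, and $G$ acts by orientation preserving isometries.

\subsection{Pulled back forms}
By construction, $\ad P = (X\times\so(3))/G$, and $A$ is the quotient of the product connection. An orbifold form on $W$ with values in $\ad P$ is therefore the same thing as a $G$--equivariant form
\[
\varphi = \varphi_1\,\qi + \varphi_2\,\qj + \varphi_3\,\qk,\qquad \varphi_1,\varphi_2,\varphi_3 \in \Omega^*(X),
\]
and $d_A$ acts on it as the ordinary exterior derivative. The group $G$ acts on the lines $\R\qi$, $\R\qj$, $\R\qk$ by its three non-trivial characters, each of which occurs exactly once. Equivariance means that $\varphi_1$, $\varphi_2$, $\varphi_3$ transform according to these three characters. Every real form on $X$ splits uniquely and orthogonally into four parts, one for each character of $G$. Consequently, the map $\varphi \mapsto \varphi_1 + \varphi_2 + \varphi_3$ identifies $\Omega^*(W,\ad P)$ with the space of forms on $X$ whose average over $G$ is zero:
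\begin{equation}\label{E:split}
\Omega^*(X)\; =\; \Omega^*(X)^G\,\oplus\,\Omega^*(W,\ad P).
\end{equation}
This identification respects the exterior derivative, the Hodge star and, up to a constant factor, the Sobolev norms. It turns $\D_A$ into the restriction of the untwisted operator
\[
\D = -d^*\oplus d^+:\; \Omega^1(X) \longrightarrow (\Omega^0\oplus\Omega^2_+)(X)
\]
to forms of average zero. The same discussion applies to each component of $\p X$, viewed as a $G$--cover of the orbifold $S^3$.

\begin{lemma}\label{L:nondeg}
The critical points $\alpha$ and $\alpha_u$ are non-degenerate, and the operator $\D_A$ is Fredholm.
\end{lemma}

\begin{proof}
Let $Y$ be the component of $\p X$ lying over $(S^3,\kn)$. By the three-dimensional version of \eqref{E:split}, the orbifold cohomology $(H^0\oplus H^1)(S^3;\ad\alpha)$ consists of the classes of average zero in $(H^0\oplus H^1)(Y;\R)$. The only such class is zero, because $Y$ is a connected rational homology sphere. The same holds for $\alpha_u$. This is the non-degeneracy condition, and it implies that $\D_A$ is Fredholm.
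\end{proof}

In particular, the index of $\D_A$ would not change if we used norms with a small exponential weight, as is done in \cite{PS}.

\subsection{$L^2$--index}
Let $\HH^q$ be the space of $L^2$ harmonic $q$-forms on $X$. Since $X$ is complete, these forms are closed and co-closed. We will use the following theorem of Atiyah, Patodi and Singer \cite[Proposition 4.9]{APS}: \emph{on a manifold $X$ with product ends, taking de Rham classes maps $\HH^q$ isomorphically onto the image of $H^q (X,\p X;\R)$ in $H^q (X;\R)$.} For $q = 2$, the intersection form is positive definite on the self-dual part $\HH^2_+$ and negative definite on the anti-self-dual part, so that $\dim\HH^2_+ = b_2^+(X)$.

\begin{prop}\label{P:index}
We have\; $\ind\D_A = -\dfrac 1 2\,(\chi(X) + \sigma(X))$.
\end{prop}

\begin{proof}
If $d^+$ is rescaled by $\sqrt 2$, then $\D^*\D$ and $\D\D^*$ become Hodge Laplacians. The $L^2$ kernels of $\D$ and $\D^*$ are therefore $\HH^1$ and $\HH^0\oplus\HH^2_+$, and the kernel and cokernel of $\D_A$ consist of the forms of average zero in these two spaces.

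We have $\HH^0 = 0$ because $X$ has infinite volume. For $q = 1$ and $2$, the vanishing of $H^q (\p X;\R)$ gives a $G$--equivariant isomorphism $\HH^q = H^q (X;\R)$. The invariant part of this space is
\[
H^q (X;\R)^G = H^q (X/G;\R) = H^q ([0,1]\times S^3;\R) = 0,
\]
so \emph{every} form in $\HH^q$ has average zero. We conclude that
\[
\ind\D_A = b_1(X) - b_2^+(X).
\]

The boundary of $X$ consists of two rational homology spheres. By Poincar\'e--Lefschetz duality, it follows that $b_3(X) = b_1(X) + 1$ and that the intersection form is non-degenerate. Hence $\chi(X) = b_2^+(X) + b_2^-(X) - 2\,b_1(X)$, and $\chi(X) + \sigma(X) = 2\,(b_2^+(X) - b_1(X))$.
\end{proof}

\subsection{Proof of the Theorem}
Propositions \ref{P:cover} and \ref{P:index} combine to give
\[
\ind\D_A = \chi(S) - \sign k.
\]
Substituting this into \eqref{E:gr} and recalling that $\chi(S)$ is even, we obtain
\[
\gr(\alpha) = \sign k - 2\,\chi(S) = \sign k \pmod 4. \eqno\qed
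\]

\begin{remark}
The integers $\chi(S)$, $\sign k$ and $\ind\D_A$ are all even. The conclusion is therefore the same under either sign convention for the knot signature, and under either choice of signs in \eqref{E:gr}.
\end{remark}

\end{document}
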